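\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bj}{\mathbf j}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\pr}{\mathfrak p}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\card}{card}
\newcommand{\MON}{\mon H_\infty(B_{\ell_\infty})}

\title{An elementary approach to multipliers of Dirichlet series and monomial convergence on the infinite dimensional polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $z$ be a point of the open unit ball of $\ell_\infty$, with decreasing rearrangement $z^*$. Bayart, Defant, Frerick, Maestre and Sevilla-Peris proved that the monomial expansion of every bounded holomorphic function on this ball converges at $z$ if $\limsup_n \frac{1}{\log n}\sum_{j\le n} z_j^{*2}<1$, and only if this upper limit is at most $1$. We give a short, self-contained proof. It does not quote hypercontractivity, the Bohnenblust--Hille inequality, polarization estimates or the Kahane--Salem--Zygmund inequality: Parseval's identity and the inequalities of Cauchy and H\"older supply all the estimates. The description of the multiplicative $\ell_1$-multipliers of bounded Dirichlet series follows. We also show that the borderline sequence $(1/\sqrt j)$, left undecided by these authors, is not a point of monomial convergence.
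\end{abstract}

\section{Introduction}

Balasubramanian, Calado and Queff\'elec \cite{BCQ} showed that
\[
\sum_{n=1}^\infty \frac{|a_n|}{\sqrt n}<\infty \quad\text{ for all }\quad \sum_n a_nn^{-s}\in\mathcal H_\infty\,,
\]
where $\mathcal H_\infty$ is the space of Dirichlet series that define bounded holomorphic functions on the right half plane. Any sequence $(b_n)$ that can take the place of $(1/\sqrt n)$ here is called an $\ell_1$-multiplier for $\mathcal H_\infty$. Which completely multiplicative sequences have this property?

Bohr \cite{Bohr} turned such questions into questions about power series, by reading $\pr_j^{-s}$, with $\pr_j$ the $j$th prime, as an independent variable $z_j$. A bounded holomorphic function $f$ on the open unit ball $B_{\ell_\infty}$ of $\ell_\infty$ has monomial coefficients $c_\alpha(f)$, $\alpha\in\mathbb N_0^{(\mathbb N)}$, namely the Taylor coefficients of its restrictions to the polydisks $\mathbb D^n$. The problem becomes that of finding the set of monomial convergence
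\[
\MON=\Big\{z\in B_{\ell_\infty}\ \Big|\ f(z)=\sum_\alpha c_\alpha(f)z^\alpha \text{ for all } f\in H_\infty(B_{\ell_\infty})\Big\}\,,
\]
where the series is required to converge absolutely.

This set contains $\ell_2\cap B_{\ell_\infty}$ by \cite{Bohr}. The exponent $2$ cannot be raised \cite{BH}, and in fact the set lies in every $\ell_{2+\varepsilon}$ \cite{DMP}. A finer measure of size is
\[
\bb(z)=\Big(\limsup_{n\to\infty}\frac1{\log n}\sum_{j=1}^n z_j^{*2}\Big)^{1/2},
\qquad\text{where}\quad
z_n^*=\inf_{\card J<n}\ \sup_{j\notin J}|z_j|\,.
\]
It was shown in \cite{DFMS} that $\bb(z)<1/\sqrt2$ is sufficient for monomial convergence and that $\bb(z)\le1$ is necessary. The main result of Bayart, Defant, Frerick, Maestre and Sevilla-Peris \cite[Theorem~2.2]{BDFMS} closes this gap (see also \cite[Chapter~10]{DGMS}):
\begin{equation}\label{inclusions}
\{z\in B_{\ell_\infty}\mid \bb(z)<1\}\ \subset\ \MON\ \subsetneqq\ \{z\in B_{\ell_\infty}\mid \bb(z)\le1\}\,.
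\end{equation}

Their proof draws on the hypercontractive Khinchine--Steinhaus inequality \cite{Ba,We}, the Bohnenblust--Hille inequality in the form of \cite{BPS}, a polarization estimate of Harris \cite{Ha}, and the Kahane--Salem--Zygmund inequality \cite{Ka}. It also needs the corresponding result for homogeneous polynomials, and a lemma on changing finitely many coordinates of $z$.

Our aim is to prove \eqref{inclusions} without assuming any of these. For the lower inclusion we keep the plan of \cite{BDFMS}, which is to split off the $p$ variables of highest index from each monomial, for a large fixed $p$. What makes the proof short is that the sharp threshold $1$ requires no sharp inequality. In degree $m$ we may lose a factor $C_p\,m^p\,2^{m/p}$, and a fourth moment bound achieves this. Working with partial derivatives removes the polarization and its multiplicities, and multiplying $f$ by $z_1^p$ removes the low degrees. For the upper inclusion we apply the Cauchy--Schwarz inequality to a power of one random polynomial. Recent progress on the Bohnenblust--Hille constants \cite{PT} plays no role.

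Section~\ref{sec:mon} contains the proof, which is complete at the end of Section~\ref{sec:lower}. In Section~\ref{sec:border} we use one of the lemmas again to answer the question of \cite[Section~2.6]{BDFMS} about $(1/\sqrt j)$. Section~\ref{sec:dir} returns to Dirichlet series.

\section{Monomial convergence of $\boldsymbol{H_\infty}$-functions}\label{sec:mon}

For a polynomial $P$ on $\mathbb C^n$, we write $\|P\|_q$ for its $L_q$-norm with respect to the normalized Haar measure of $\mathbb T^n$, so that $\|P\|_\infty=\sup_{\mathbb D^n}|P|$. For a sequence $z$ put
\[
M_z(f)=\sum_\alpha|c_\alpha(f)z^\alpha|\,.
\]
We use two standard facts.
\begin{itemize}
\item The finite partial sums of $M_z$ are continuous seminorms on $H_\infty(B_{\ell_\infty})$. So if $z\in\MON$, the uniform boundedness principle gives $K>0$ such that
\begin{equation}\label{UB}
M_z(f)\le K\|f\|_\infty\quad\text{ for all polynomials $f$ in finitely many variables.}
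\end{equation}
\item If $i_1,\dots,i_n$ are distinct and $|z_{i_1}|\ge\dots\ge|z_{i_n}|$, then $|z_{i_l}|\le z_l^*$ for each $l$. The supremum of $\sum_l|z_{i_l}|^2$ over all such choices is $\sum_{j\le n}z_j^{*2}$.
\end{itemize}

\subsection{The results}

The first theorem is \cite[Theorem~2.2]{BDFMS}.

\begin{theorem}\label{main}
Let $z\in B_{\ell_\infty}$.
\begin{enumerate}
\item If $\bb(z)<1$, then $z\in\MON$.
\item If $z\in\MON$, then $\bb(z)\le1$, and indeed
\begin{equation}\label{second}
\sum_{j=1}^n z_j^{*2}\le\log n+\tfrac12\log\log n+O(1)\,.
\end{equation}
The condition $\bb(z)\le 1$ does not imply that $z\in\MON$.
\end{enumerate}
\end{theorem}

The second concerns a case that Theorem~\ref{main} does not decide. We have not found it in the literature.

\begin{theorem}\label{border}
If $z_j=1/\sqrt j$ for all large $j$, then $z\notin\MON$.
\end{theorem}

We shall use the index sets
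\[
\mathcal M(p,n)=\{1,\dots,n\}^p,\qquad \Lambda(m,n)=\{\alpha\in\mathbb N_0^n\mid |\alpha|=m\}\,,
\]
and for $\bj=(j_1,\dots,j_p)\in\mathcal M(p,n)$ we write $\partial_\bj=\partial_{j_1}\cdots\partial_{j_p}$.

\subsection{Random polynomials and the upper inclusion}

The next lemma takes the place of the Kahane--Salem--Zygmund inequality. It combines the usual moment computation with the point evaluation estimate of Cole and Gamelin \cite{CG}, which is elementary for even exponents.

\begin{lemma}\label{random}
Let $E\subset\mathbb N_0^n$ be finite, $a_\alpha\ge0$ for $\alpha\in E$, $\rho\in(0,1)^n$ and $k\in\mathbb N$. There are $\varepsilon_\alpha\in\mathbb T$ such that $f(u)=\sum_{\alpha\in E}\varepsilon_\alpha a_\alpha\rho^\alpha u^\alpha$ satisfies
\[
\|f\|_\infty^2\le k\prod_{j=1}^n(1-\rho_j^2)^{-1/k}\sum_{\alpha\in E}a_\alpha^2\,.
\]
\end{lemma}

\begin{proof}
Take the $\varepsilon_\alpha$ independent and uniformly distributed on $\mathbb T$, and let $F(u)=\sum_\alpha\varepsilon_\alpha a_\alpha u^\alpha$. For $u\in\mathbb T^n$, the multinomial formula and Parseval's identity in the variables $\varepsilon_\alpha$ give
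\[
\mathbb E\,|F(u)|^{2k}=\sum_{\nu\in\mathbb N_0^E,\ |\nu|=k}\Big(\frac{k!}{\nu!}\Big)^2a^{2\nu}\le k!\Big(\sum_\alpha a_\alpha^2\Big)^k.
\]
Integrating in $u$, we find a choice of the $\varepsilon_\alpha$ with $\|F^k\|_2^2\le\big(k\sum_\alpha a_\alpha^2\big)^k$. By the Cauchy--Schwarz inequality for the coefficients of $F^k$, every $u\in\mathbb D^n$ satisfies
\[
|f(u)|^{2k}=|F^k(\rho_1u_1,\dots,\rho_nu_n)|^2\le\|F^k\|_2^2\prod_{j=1}^n(1-\rho_j^2)^{-1}.\qedhere
\]
\end{proof}

As in \cite{DFMS}, we sum over all degrees with a damping parameter.

\begin{proof}[Proof of Theorem~\ref{main}--(2)]
Assume \eqref{UB}. Take distinct indices $i_1,\dots,i_n$, put $x_l=|z_{i_l}|$, and let $0<t<1$. Apply Lemma~\ref{random} with $a_\alpha=t^{|\alpha|/2}x^\alpha$, all $\rho_j=\sqrt t$, and $k=2n$. Regarded as a function of the coordinates $i_1,\dots,i_n$, the resulting polynomial has $M_z(f)=\sum_E a_\alpha^2$. Hence \eqref{UB} yields $\sum_Ea_\alpha^2\le2K^2n/\sqrt{1-t}$. Letting $E$ increase to $\mathbb N_0^n$, we get
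\begin{equation}\label{product}
\exp\Big(t\sum_{l=1}^nx_l^2\Big)\le\prod_{l=1}^n\ \sum_{d=0}^\infty(tx_l^2)^d\le\frac{2K^2n}{\sqrt{1-t}}\,.
\end{equation}
For $n\ge3$ choose $t=1-1/\log n$. Taking logarithms and then the supremum over $i_1,\dots,i_n$ gives \eqref{second}.

Finally, define a decreasing sequence $z\in B_{\ell_\infty}$ by $z_j^2=\frac1{j+2}\big(1+\frac1{\sqrt{\log(j+2)}}\big)$. Then $\sum_{j\le n}z_j^2=\log n+2\sqrt{\log n}+O(1)$, so $\bb(z)=1$ while \eqref{second} fails.
\end{proof}

\subsection{Two tools}

The first tool is a crude Khinchine inequality, obtained by the classical fourth moment argument that goes back to Littlewood \cite{Li}. Its constant is not optimal, but the base of the exponential tends to $1$ as $q\to2$, which is all we need.

\begin{lemma}\label{fourth}
If $Q$ is an $m$-homogeneous polynomial and $1\le q\le2$, then
\[
\|Q\|_2\le2^{m(2/q-1)}\|Q\|_q\,.
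\]
\end{lemma}

\begin{proof}
The coefficient $c_\gamma(Q^2)=\sum_{\alpha+\beta=\gamma}c_\alpha(Q)c_\beta(Q)$ is a sum of at most $\prod_j(\gamma_j+1)\le2^{|\gamma|}=4^m$ terms. By Cauchy--Schwarz, $\|Q\|_4^4=\|Q^2\|_2^2\le4^m\|Q\|_2^4$. H\"older's inequality now gives
\[
\|Q\|_2^{4-q}\le\|Q\|_q^q\,\|Q\|_4^{4-2q}\le2^{m(2-q)}\|Q\|_q^q\,\|Q\|_2^{4-2q}.\qedhere
\]
\end{proof}

The second tool plays the part of \cite[Lemma~2.6]{BDFMS}. The idea of estimating pointwise in $p$ directions and then integrating comes from there and from \cite{BPS}. Inequality \eqref{rows} below is of the type used in \cite{Li,BH}, and \eqref{amgm} is a one-line proof of the case of Blei's inequality \cite{Bl} that we need.

\begin{lemma}\label{derivatives}
Let $2\le p\le m$ be integers and $q=\frac{2p}{p+1}$. For every $m$-homogeneous polynomial $P$ on $\mathbb C^n$,
\[
\Big(\sum_{\bj\in\mathcal M(p,n)}\|\partial_\bj P\|_2^q\Big)^{1/q}\le C_p\,m^p\,2^{m/p}\,\|P\|_\infty\,,\qquad C_p=e(p+1)(2p)^p.
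\]
\end{lemma}

\begin{proof}
Normalize $P$ so that $e(2mp)^p\|P\|_\infty=1$. Fix $w\in\mathbb T^n$ and put
\[
T_\bj=\partial_\bj P(w)\,,\qquad I_j=\Big(\sum_{j_2,\dots,j_p}|T_{(j,j_2,\dots,j_p)}|^2\Big)^{1/2}.
\]
The form $L(y^1,\dots,y^p)=\sum_\bj T_\bj\,y^1_{j_1}\cdots y^p_{j_p}$ is the coefficient of $t_1\cdots t_p$ in $P(w+t_1y^1+\dots+t_py^p)$. If all $y^k\in\mathbb T^n$ and $|t_k|\le\frac1{mp}$, this last expression is bounded by $(1+\frac1m)^m\|P\|_\infty\le e\|P\|_\infty$. Cauchy's estimate thus gives $|L|\le2^{-p}$ on $(\mathbb T^n)^p$, and taking the supremum over $y^1$ we obtain
\[
\sum_j|L(e_j,y^2,\dots,y^p)|\le2^{-p}.
\]
The $j$th term is the modulus of a $(p-1)$-homogeneous polynomial in $(y^2,\dots,y^p)$ with $L_2$-norm $I_j$. Integrating over these variables and using Lemma~\ref{fourth} with exponent $1$, we get
\begin{equation}\label{rows}
\sum_jI_j\le1\,.
\end{equation}

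The array $T$ is symmetric. So if $T_\bj\ne0$, then $\lambda=\min_kI_{j_k}$ is positive, and since a geometric mean of two numbers is at most their sum,
\begin{equation}\label{amgm}
|T_\bj|^q=\Big(\frac{|T_\bj|^2}{\lambda}\Big)^{\frac p{p+1}}\big(\lambda^p\big)^{\frac1{p+1}}\le\sum_{k=1}^p\frac{|T_\bj|^2}{I_{j_k}}+I_{j_1}\cdots I_{j_p}\,.
\end{equation}
Summing over these $\bj$, and using symmetry again together with \eqref{rows},
\[
\sum_\bj|\partial_\bj P(w)|^q\le p\sum_jI_j+\Big(\sum_jI_j\Big)^p\le p+1\,.
\]
Integration in $w$ gives $\sum_\bj\|\partial_\bj P\|_q^q\le p+1$. As $2/q-1=1/p$, Lemma~\ref{fourth} shows that $\|\partial_\bj P\|_2\le2^{m/p}\|\partial_\bj P\|_q$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{main}--the lower inclusion}\label{sec:lower}

Let $0\neq z\in B_{\ell_\infty}$ with $\bb(z)<1$, and put $r=z^*$. Then $0<r_1<1$ and
\begin{equation}\label{decay}
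j\,r_j^2\le r_1^2+\dots+r_j^2=O(\log(j+1))\,.
\end{equation}
Choose in turn $\rho$, $\delta$ and an integer $p\ge2$ such that
\[
\max\{r_1,\bb(z)\}<\rho<1\,,\qquad \bb(z)^2/\rho^2<\delta<1\,,\qquad\theta:=2^{1/p}\rho<1\,.
\]
Since $r_j\to0$ and $-\log(1-x)\sim x$ as $x\to0$, the choice of $\delta$ gives $-\sum_{j\le k}\log(1-r_j^2/\rho^2)\le\delta\log k+O(1)$. Hence there is $A>0$ such that, for all $d\ge0$ and $k\ge1$,
\begin{equation}\label{euler}
\sum_{\gamma\in\Lambda(d,k)}r^{2\gamma}\le\rho^{2d}\prod_{j=1}^k\Big(1-\frac{r_j^2}{\rho^2}\Big)^{-1}\le A^2\rho^{2d}k^\delta.
\end{equation}
Let $s_j=r_j\,j^{\delta/(2p)}$, and let $q'=\frac{2p}{p-1}$ be the exponent conjugate to $q=\frac{2p}{p+1}$. By \eqref{decay}, $s_j^{q'}=O\big(j^{-\frac{p-\delta}{p-1}}\log^2(j+1)\big)$. Since $\delta<1$, we have $s\in\ell_{q'}$.

Let $P$ be an $m$-homogeneous polynomial on $\mathbb C^n$ with $m\ge p$. Each monomial of degree $m$ has a unique factorization
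\[
u^\alpha=u^\gamma\,u_{j_1}\cdots u_{j_p}\quad\text{ with }\quad j_1\le\dots\le j_p\,,\quad\gamma\in\Lambda(m-p,j_1)\,,
\]
and $|c_\alpha(P)|\le\frac{\alpha!}{\gamma!}|c_\alpha(P)|=|c_\gamma(\partial_\bj P)|$. We apply Cauchy--Schwarz in $\gamma$ together with \eqref{euler}, then the bound $j_1\le(j_1\cdots j_p)^{1/p}$, and then H\"older's inequality:
\begin{align*}
M_r(P)&\le A\rho^{m-p}\sum_{j_1\le\dots\le j_p}r_{j_1}\cdots r_{j_p}\,j_1^{\delta/2}\,\|\partial_\bj P\|_2\\
&\le A\rho^{m-p}\sum_{\bj\in\mathcal M(p,n)}s_{j_1}\cdots s_{j_p}\,\|\partial_\bj P\|_2\\
&\le A\rho^{m-p}\,\|s\|_{\ell_{q'}}^p\Big(\sum_{\bj\in\mathcal M(p,n)}\|\partial_\bj P\|_2^q\Big)^{1/q}.
\end{align*}
By Lemma~\ref{derivatives}, $M_r(P)\le B\,m^p\theta^m\|P\|_\infty$, with $B$ independent of $m$, $n$ and $P$.

Now let $f\in H_\infty(B_{\ell_\infty})$ and $n\in\mathbb N$. Let $g$ be the restriction of $f$ to $\mathbb D^n$, with the variables renumbered in order of decreasing $|z_j|$. The homogeneous expansion $u_1^p\,g(u)=\sum_{m\ge p}P_m(u)$ starts in degree at least $p$, and $\|P_m\|_\infty\le\|f\|_\infty$ by Cauchy's estimate. Therefore
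\[
\sum_{\alpha\in\mathbb N_0^n}|c_\alpha(f)z^\alpha|\le M_r(g)=r_1^{-p}\sum_{m\ge p}M_r(P_m)\le B\,r_1^{-p}\,\|f\|_\infty\sum_{m\ge p}m^p\theta^m.
\]
The right side is finite and independent of $n$, so the monomial series of $f$ converges absolutely at $z$. Its sum is $\lim_nf(z_1,\dots,z_n,0,\dots)$, which equals $f(z)$ because $z\in c_0$ by \eqref{decay}. \qed

\subsection{The borderline sequence}\label{sec:border}

For $z_j=1/\sqrt j$, Lemma~\ref{random} produces polynomials $f$ at every scale for which $M_z(f)/\|f\|_\infty$ stays bounded below, but it does not make this ratio large. We combine many scales by letting the first variables select among them, in the manner of the address function of Boolean analysis (see \cite{OD}).

\begin{proof}[Proof of Theorem~\ref{border}]
Let $z_j=1/\sqrt j$ for $j\ge j_0$, and fix $n\ge j_0$. We show that \eqref{UB} fails.

For $N\ge n$, let $E$ consist of those $\alpha\in\{0,1\}^{2N}$ that are supported in $(n,2N]$ but not in $(n,N]$. Then
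\[
\sum_{\alpha\in E}z^{2\alpha}=\prod_{n<j\le2N}\Big(1+\frac1j\Big)-\prod_{n<j\le N}\Big(1+\frac1j\Big)=\frac N{n+1}\,.
\]
Apply Lemma~\ref{random} in $2N$ variables with $k=2N$, $\rho_j^2=1-\frac j{4N}$ and $a_\alpha=z^\alpha/\rho^\alpha$. Since $\rho_j^{-2}\le1+\frac j{2N}$, we have
\[
\sum_{\alpha\in E}a_\alpha^2\le\prod_{n<j\le2N}\Big(1+\frac1j\Big)\Big(1+\frac1{2N}\Big)\le\frac{3eN}{n+1}\,,
\]
and also $\prod_j(1-\rho_j^2)^{-1/k}=4N/((2N)!)^{1/(2N)}\le2e$. So the polynomial $\sum_E\varepsilon_\alpha z^\alpha u^\alpha$ has supremum norm at most $10N/\sqrt{n+1}$. Dividing by this number gives a polynomial $f_N$ in the variables $u_j$, $j>n$, with
\[
\|f_N\|_\infty\le1\,,\qquad M_z(f_N)=\frac1{10\sqrt{n+1}}\,,
\]
and the highest index in each of its monomials lies in $(N,2N]$.

For each choice of signs $\sigma=(\sigma_j)_{j_0\le j\le n}$ put
\[
A_\sigma(u)=\prod_{j=j_0}^n\frac{(1+\sigma_jz_ju_j)^2}2\,,\qquad\text{and let}\quad\Pi=\prod_{j=j_0}^n(1+z_j^2)=\frac{n+1}{j_0}\,.
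\]
By the parallelogram law, $\sum_\sigma|A_\sigma(u)|=\prod_j(1+z_j^2|u_j|^2)\le\Pi$ on the polydisk, whereas $\sum_\sigma M_z(A_\sigma)=\Pi^2$. Choose distinct numbers $N_\sigma\in\{n,2n,4n,\dots\}$ and set $F=\sum_\sigma A_\sigma f_{N_\sigma}$. Then $\|F\|_\infty\le\Pi$. The two factors in each summand depend on different variables, and different summands have no monomial in common. Thus $M_z(F)=\Pi^2/(10\sqrt{n+1})$, and
\[
\frac{M_z(F)}{\|F\|_\infty}\ge\frac{\sqrt{n+1}}{10j_0}\longrightarrow\infty\quad\text{ as }n\to\infty\,.\qedhere
\]
\end{proof}

\section{$\boldsymbol{\ell_1}$-multipliers of bounded Dirichlet series}\label{sec:dir}

The passage to Dirichlet series rests on the following theorem of Bohr \cite{Bohr} and Hedenmalm, Lindqvist and Seip \cite{HLS}: the rule $a_{\pr^\alpha}=c_\alpha(f)$, where $\pr^\alpha=\prod_j\pr_j^{\alpha_j}$, defines an isometric bijection $f\mapsto\sum_na_nn^{-s}$ from $H_\infty(B_{c_0})$ onto $\mathcal H_\infty$. With it we recover \cite[Theorem~4.2-(2b)]{BDFMS}, and add the borderline case.

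\begin{theorem}
Let $(b_n)$ be completely multiplicative with $b_1=1$, and put $z=(b_{\pr_j})_j$.
\begin{enumerate}
\item If $|z_j|<1$ for all $j$ and $\bb(z)<1$, then $(b_n)$ is an $\ell_1$-multiplier for $\mathcal H_\infty$.
\item If $(b_n)$ is an $\ell_1$-multiplier for $\mathcal H_\infty$, then $|z_j|<1$ for all $j$ and $\bb(z)\le1$.
\item If $z_j=1/\sqrt j$ for all large $j$, then $(b_n)$ is not an $\ell_1$-multiplier for $\mathcal H_\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under the bijection above, $\sum_n|a_nb_n|=M_z(f)$. In (1) we have $z\in c_0$ by \eqref{decay}, hence $z\in B_{\ell_\infty}$. The bound for $M_z(f)$ in Section~\ref{sec:lower} involves only the restrictions of $f$ to the polydisks $\mathbb D^n$, so it holds for $f\in H_\infty(B_{c_0})$.

If $(b_n)$ is an $\ell_1$-multiplier, the uniform boundedness principle in $H_\infty(B_{c_0})$ gives \eqref{UB}, and therefore \eqref{product}. Taking $n=1$ there and letting $t\to1$ excludes $|z_j|\ge1$. Then \eqref{second} follows as before, which proves (2). In (3), the proof of Theorem~\ref{border} shows that \eqref{UB} fails.
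\end{proof}

\end{document}
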